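\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,amsmath}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{{\mathbb B}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Sy}{{\mathcal S}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\w}{{\rm w}}
\newcommand{\lo}{\rightarrow}
\newcommand{\black}{{\blacksquare}}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\trasdim}{trasdim}
\newcommand{\dimAN}{\dim_{\rm AN}}

\begin{document}

\title{\bf Factorization theorem for asymptotic dimension with sharp control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the factorization theorem of Dydak, Levin and Siegert as follows:\\
\emph{A $1$-Lipschitz map $f: X \lo Y$ with $\asdim X\leq n$ factors through $1$-Lipschitz maps $X \lo Z \lo Y$, where $\w Z\leq\max\{\w Y,\aleph_0\}$, $Z$ is proper if $Y$ is proper, and the $n$-dimensional control function of $Z$ is at most twice that of $X$ plus a linear term.}\\
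The factor $2$ is optimal. We derive that one separable space of Assouad-Nagata dimension $n$ contains all snowflakes of all separable spaces of that dimension, and we show that for $n\geq 1$ snowflaking cannot be omitted. We also obtain a proper space of asymptotic dimension $n$ which is universal for spaces of bounded geometry of asymptotic dimension at most $n$. These results answer questions of Bell-Nag\'orko and Zarichnyi.
\end{abstract}

\maketitle

\section{Introduction}

Spaces in this paper are metric, and $\w X$ is the weight of $X$. A space is \textbf{proper} if its closed balls are compact. A map $f$ is \textbf{coarsely continuous} if $d(f(x),f(x'))$ is bounded above by a non-decreasing function of $d(x,x')$. Coarse embeddings and coarse equivalences have their usual meaning. A family of sets is \textbf{$r$-disjoint} if its distinct members are at distance at least $r$, and \textbf{$D$-bounded} if its members have diameter at most $D$. An \textbf{$(n,r,D)$-cover} is a $D$-bounded cover which is the union of $n+1$ families, each of them $r$-disjoint. The \textbf{$n$-dimensional control function} of $X$ is
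$$D^n_X(r)=\inf\{D : X \text{ has an } (n,r,D)\text{-cover}\},\qquad r>0.$$
Thus $\asdim X\leq n$ means that $D^n_X$ is finite. We say that $X$ is of \textbf{type $(n,c)$} if $D^n_X(r)\leq cr$ for all $r>0$. The \textbf{Assouad-Nagata dimension} $\dimAN X$ is the least $n$ such that $X$ is of type $(n,c)$ for some $c$. Requiring the inequality only for large $r$ defines the \textbf{asymptotic Assouad-Nagata dimension}.

Dydak, Levin and Siegert \cite{dls} proved that a coarsely continuous map $X\lo Y$ factors through a space $Z$ with $\asdim Z\leq \asdim X$ and $\w Z\leq \w Y$. This is a coarse counterpart of Marde\v si\'c's theorem \cite{mardesic}. Their space $Z$ carries a metric which counts the levels in a rapidly growing sequence of covers, so the quantitative geometry of $X$ is lost, and $Z$ is not asserted to be proper when $Y$ is. Our main result is

\begin{theorem}
\label{lipschitz}
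Let $f: X \lo Y$ be a $1$-Lipschitz map and $\asdim X\leq n$. Then $f=h\circ g$ for $1$-Lipschitz maps $g : X \lo Z$ and $h : Z \lo Y$ such that $\w Z \leq \max\{\w Y,\aleph_0\}$, $Z$ is proper if $Y$ is proper, and
$$D^n_Z(r)\leq 2D^n_X(r)+7r \quad\text{for every } r>0.$$
In particular, if $\dimAN X\leq n$ then $\dimAN Z\leq n$. For no $n$ can the coefficient $2$ be decreased, even if $7$ is replaced by a larger constant.
\end{theorem}

The construction also applies to coarsely continuous maps and to infinite-dimensional spaces. We write $\trasdim$ for Radul's transfinite asymptotic dimension \cite{radul}. Exactness \cite{dg} is the form of Property A defined by partitions of unity. Both notions are recalled in Section 2.

\begin{theorem}
\label{coarse}
Let $f: X \lo Y$ be coarsely continuous. Then $f=h\circ g$, where $g: X\lo Z$ satisfies $d(g(x),g(x'))\leq d(x,x')+1$, the map $h: Z\lo Y$ is coarsely continuous, and

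(i) $\w Z \leq \max\{\w Y,\aleph_0\}$, and $Z$ is proper if $Y$ is proper;

(ii) $\asdim Z\leq\asdim X$ and $\trasdim Z\leq \trasdim X$; in particular $Z$ has asymptotic property C if $X$ has it;

(iii) $Z$ is exact if $X$ is exact;

(iv) if an integer $n\geq \asdim X$ is given in advance, then $D^n_Z(r)\leq 2D^n_X(r)+7r+2$ for every $r>0$.
\end{theorem}

This contains the theorem of \cite{dls}, which is trivial for finite $Y$.

Bell and Nag\'orko \cite{bn} constructed separable universal spaces for asymptotic dimension and asked whether the same can be done for asymptotic Assouad-Nagata dimension. The natural embeddings for this question are the quasi-isometric ones, and the bi-Lipschitz ones in the case of $\dimAN$. A universal space for $\dimAN=0$ was found in \cite{bdhm}. Lang and Schlichenmaier \cite{ls} showed that if $\dimAN X\leq n$ then the snowflake $(X,d^\alpha)$ bi-Lipschitz embeds into a product of $n+1$ trees for all sufficiently small $\alpha$. From Theorem \ref{lipschitz} we obtain

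\begin{theorem}
\label{universal}
${}$

(i) For all $n$ and $c$ there is a separable space of type $(n,4c+11)$ containing an isometric copy of every separable space of type $(n,c)$.

(ii) For every $n$ there is a separable space of $\dimAN=n$ containing a bi-Lipschitz copy of $(X,d^\alpha)$ for every separable $(X,d)$ with $\dimAN X\leq n$ and every $0<\alpha<1$.
\end{theorem}

For $n\geq 1$ neither the fixed constant in (i) nor the restriction $\alpha<1$ in (ii) can be removed. In fact the answer to the question of Bell and Nag\'orko is negative even if the universal space may have a larger dimension and any weight.

\begin{theorem}
\label{nonuniversal}
For every space $U$ of finite asymptotic Assouad-Nagata dimension there is a countable proper space $X$ with $\dimAN X\leq 1$ which admits no quasi-isometric embedding, and hence no bi-Lipschitz embedding, into $U$.
\end{theorem}

A space has \textbf{bounded geometry} if it is coarsely equivalent to a space in which the balls of any given radius have uniformly bounded finite cardinality. For $\asdim=0$, universal spaces of bounded geometry and proper universal spaces were constructed in \cite{dz} and \cite{msd}. No proper space is universal for proper spaces of $\asdim\leq 1$ \cite{dz,zarichnyi}. Zarichnyi \cite{zarichnyi} asked whether, for $n\geq 1$, some proper space is universal for spaces of bounded geometry of $\asdim\leq n$. We show that there is one of the least possible dimension.

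\begin{theorem}
\label{proper}
Let $n\geq 1$.

(i) For every proper space $Y$ there is a proper space of $\dimAN\leq n$ into which every subspace of $Y$ of $\asdim\leq n$ coarsely embeds.

(ii) There is a proper space of $\asdim=n$ into which every space of bounded geometry of $\asdim\leq n$ coarsely embeds.
\end{theorem}

The space in (ii) cannot itself have bounded geometry (Proposition \ref{no-bg}). For the related subject of universal spaces for coarsely light maps see \cite{hp}.

Two ideas are taken from \cite{dls}: making covers trivial near a base point, and applying a factorization theorem to a wedge of spaces. Section 2 collects auxiliary facts. Theorems \ref{universal} and \ref{proper} are derived from Theorem \ref{lipschitz} in Section 3, Theorem \ref{nonuniversal} is proved in Section 4, and the factorization theorems are proved in Section 5.

\section{Covers and control functions}

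Closed balls are denoted by $\B(x,r)$, and $t_+=\max\{t,0\}$. In a space with a base point $b$ we write $|x|=d(x,b)$. An \textbf{$r$-chain} is a finite sequence of points in which consecutive points are at distance less than $r$. The \textbf{$r$-components} of a set are the classes of points joined by $r$-chains in that set. Covers and types are defined for pseudometrics in the same way as for metrics. We use the standard fact that $\asdim\R^n=\dimAN\R^n=n$.

\begin{proposition}
\label{compactness}
${}$

(i) If every finite subset of $X$ has an $(n,r,D)$-cover then so does $X$.

(ii) Suppose that $(X,d_j)$ has an $(n,r_j,D_j)$-cover for every $j$, that $d_j\to d$ pointwise, $r_j\to r>0$ and $D_j\to D$. Then $(X,d)$ has an $(n,r,D)$-cover. In particular, the infimum defining $D^n_X(r)$ is attained when it is finite.
\end{proposition}
\noindent{\bf Proof.} (i) An $(n,r,D)$-cover exists if and only if the points can be colored in $n+1$ colors so that the ends of every monochromatic $r$-chain are at distance at most $D$. This condition involves finitely many points at a time, so Tychonoff's theorem applies.

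(ii) By (i) we may assume that $X$ is finite. Then the same $n+1$ families serve for infinitely many $j$, and we pass to the limit. $\black$
\medskip

Two points of the grid $\{0,\dots,m\}^{n+1}$ are \textbf{adjacent} if their $\ell_\infty$-distance is $1$. The Hex theorem \cite{gale} states that every coloring of the grid in $n+1$ colors has a monochromatic path of adjacent points joining two opposite faces. We use it in the following form.

\begin{proposition}
\label{hex}
Suppose that a map of $\{0,\dots,m\}^{n+1}$ to $X$ sends adjacent points to points at distance less than $r$. Then every $(n,r,D)$-cover of $X$ has a member containing the image of a path that joins two opposite faces.
\end{proposition}

\begin{proposition}
\label{star}
Let $\F$ be an $s$-disjoint family of non-empty subsets of $X$ and $\psi_F(x)=(s/2-d(x,F))_+$. Then for every $x$ at most one of the numbers $\psi_F(x)$ is non-zero, and $\psi=(\psi_F): X\lo \ell_1(\F)$ is $1$-Lipschitz.
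\end{proposition}
\noindent{\bf Proof.} Each $\psi_F$ is $1$-Lipschitz. If $F\neq F'$ and both $\psi_F(x)$ and $\psi_{F'}(x')$ are positive, then their sum is $s-d(x,F)-d(x',F')\leq d(x,x')$. Both assertions follow. $\black$
\medskip

Let $0=a_0<a_1<\dots$ have non-decreasing differences. The \textbf{gauge} of this sequence is the piecewise linear function $\varphi$ with $\varphi(a_m)=m$. It is a concave homeomorphism of $[0,\infty)$. Hence for every metric $d$, the function $\varphi\circ d$ is a metric coarsely equivalent to $d$ with the same topology and the same closed balls.

Let $\A(X)$ be the collection of the finite non-empty sets $\sigma\subset\N$ for which $X$ cannot be covered by uniformly bounded families $\F_i$, $i\in\sigma$, with $\F_i$ being $i$-disjoint. Clearly $\asdim X\leq n$ if and only if $\A(X)$ has no member of cardinality $n+1$. The invariant $\trasdim X$ is Borst's order of $\A(X)$, and it is an ordinal exactly when $X$ has asymptotic property C \cite{radul}. We only need that this order is monotone under inclusion.

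A space $X$ is \textbf{exact} if for all $r,\varepsilon>0$ there is a partition of unity $\phi=(\phi_i): X\lo \ell_1(I)$ with uniformly bounded supports $\{\phi_i>0\}$ such that $\|\phi(x)-\phi(x')\|\leq\varepsilon$ whenever $d(x,x')\leq r$.

\section{Universal spaces}

In this section we assume Theorem \ref{lipschitz}.

\begin{proposition}
\label{wedge}
Let $X_\beta$ be a set of pointed spaces of type $(n,c)$, and let $f_\beta: X_\beta\lo Y$ be $1$-Lipschitz maps sending all the base points to one point. Then there are a space $Z$ of type $(n,4c+11)$ and maps $g_\beta: X_\beta\lo Z$ with
$$d(f_\beta(x),f_\beta(x'))\leq d(g_\beta(x),g_\beta(x'))\leq d(x,x').$$
The space $Z$ is separable if $Y$ is separable, and proper if $Y$ is proper.
\end{proposition}
\noindent{\bf Proof.} Let $X$ be the wedge of the spaces $X_\beta$, with base point $b$ and with $d(x,x')=|x|+|x'|$ for points of different summands. The maps $f_\beta$ form a $1$-Lipschitz map $X\lo Y$.

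Given $r$, take an $(n,r,cr)$-cover of each $X_\beta$. For each $j$ put together the $j$-th families of these covers, and unite the members lying at distance less than $r$ from $b$. Any other member is at distance at least $r$ from all the other summands, so we get an $(n,r,(2c+2)r)$-cover of $X$. Now apply Theorem \ref{lipschitz} and restrict $g$ to the summands. $\black$
\medskip

Next we show that snowflaking makes the constant $c$ depend only on $n$.

\begin{proposition}
\label{pseudometrics}
For every $n$ there is $c_n\geq 2$ with the following property. If $(X,d)$ is of type $(n,c)$ and $r>0$, then there is a pseudometric $\delta$ on $X$ such that

(a) $\delta\leq d/r$;

(b) $\delta(x,y)<1$ implies $d(x,y)\leq (2c+1)r$;

(c) $(X,\delta)$ is of type $(n,c_n)$.
\end{proposition}
\noindent{\bf Proof.} Take an $(n,2r,2cr)$-cover with families $\F_0,\dots,\F_n$. Let $\psi^j$ be the map of Proposition \ref{star} for $\F_j$ and $s=2r$, divided by $r$. Set $\delta(x,y)=\max_j\|\psi^j(x)-\psi^j(y)\|$. Then (a) holds. If $x\in F\in\F_j$ and $\delta(x,y)<1$, then $\psi^j_F(y)>0$, and this gives (b).

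The map $H=(\|\psi^0\|,\dots,\|\psi^n\|)$ is $1$-Lipschitz from $(X,\delta)$ to
$$\Sigma=\{t\in[0,1]^{n+1}:\max_j t_j=1\}$$
with the maximum metric. The map $t\mapsto(t_j-t_0)_{j\geq1}$ is a bi-Lipschitz embedding of $\Sigma$ into $\R^n$, so $\Sigma$ is of type $(n,\gamma)$ with $\gamma=\gamma(n)$.

Given $s>0$, take an $(n,s,\gamma s)$-cover of $\Sigma$, and for each member $W$ split $H^{-1}(W)$ into $s$-components with respect to $\delta$. Fix a component and an index $j$. If $t_j\geq s$ throughout $W$, then the position of the non-zero coordinate of $\psi^j$ cannot change along an $s$-chain, so $\psi^j$ varies by at most $\gamma s$ on the component. Otherwise $\|\psi^j\|\leq(\gamma+1)s$ on $H^{-1}(W)$. Thus (c) holds with $c_n=2\gamma+2$. $\black$

\begin{proposition}
\label{snowflake}
If $\dimAN (X,d)\leq n$ and $0<\alpha<1$, then $d^\alpha$ is bi-Lipschitz equivalent to a metric of type $(n,4c_n^2)$.
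\end{proposition}
\noindent{\bf Proof.} We use a chain construction in the spirit of Frink \cite{frink}. Let $X$ be of type $(n,c)$ and put $c'=2c+1$. Take $\lambda$ so large that $\mu=\lambda^\alpha$ satisfies $\mu>2c_n$ and $c'\mu/\lambda\leq 1/8$. For $k\in\Z$ let $\delta_k$ be given by Proposition \ref{pseudometrics} for $r=\lambda^k$.

A \textbf{step of level $k$} is a pair $(x,y)$ with $\delta_k(x,y)<1$. Its cost is $\max\{\mu^k\delta_k(x,y),\mu^{k-1}\}$. Let $d'(x,y)$ be the infimum of the total costs of the chains of steps, of any levels, leading from $x$ to $y$. We claim that
\medskip

($*$) if a chain from $x$ to $y$ has cost $C<\mu^k/2$, then
$$\mu^k\delta_k(x,y)\leq \tfrac32C+\tfrac18\mu^{k-1},\quad\text{and in particular } \delta_k(x,y)<1.$$

We prove ($*$) for the subchains of a fixed chain by induction on $k$. It is vacuous when $k$ is sufficiently negative. If $C<\mu^k/2$ then all steps have level at most $k$. Cut the chain into the least possible number of consecutive pieces, each of which is a single step or has cost less than $\mu^{k-1}/2$. Two consecutive pieces cost at least $\mu^{k-1}/2$ together, so there are at most $4C/\mu^{k-1}+1$ pieces.

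A step of level $k$ has $\mu^k\delta_k$-length at most its cost. The ends of any other piece are at $d$-distance at most $c'\lambda^{k-1}$, by (b) and the inductive assumption. By (a) their $\mu^k\delta_k$-distance is at most $c'\mu^k/\lambda\leq\mu^{k-1}/8$. Summing over the pieces gives ($*$).

By (a), $d(x,y)<\lambda^k$ implies $d'(x,y)\leq\mu^k$. By ($*$) and (b), $d'(x,y)<\mu^k/2$ implies $d(x,y)\leq c'\lambda^k$. Hence $d'$ is a metric bi-Lipschitz equivalent to $d^\alpha$.

Suppose that $\mu^{k-1}\leq s<\mu^k/(2c_n)$. By (c), take an $(n,2s/\mu^k,2c_ns/\mu^k)$-cover of $(X,\delta_k)$. Two points of one member form a step of level $k$ and of cost at most $2c_ns$. By ($*$), $d'(x,y)<s$ implies $\delta_k(x,y)<2s/\mu^k$. So this is an $(n,s,2c_ns)$-cover of $(X,d')$. If $\mu^k/(2c_n)\leq s<\mu^k$, use the cover just obtained for the scale $\mu^k\leq 2c_ns$. Thus $(X,d')$ is of type $(n,4c_n^2)$. $\black$
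\medskip

\noindent{\bf Proof of Theorem \ref{universal}.} By the Banach-Mazur theorem every separable pointed space embeds isometrically into $C[0,1]$ with the base point going to $0$. Apply Proposition \ref{wedge} to representatives of all separable spaces of type $(n,c)$. This proves (i). By Proposition \ref{snowflake}, the space given by (i) for $c=4c_n^2$ satisfies (ii). Its dimension is exactly $n$ because it contains a coarse copy of $\R^n$. $\black$
\medskip

Let $V$ be a non-decreasing function on $[0,\infty)$. A pointed space has \textbf{growth at most $V$} if $\B(b,R)$ has at most $V(R)$ points for every $R$. It is known that linear control can be achieved by a coarse change of the metric, see \cite{dz}. For Theorem \ref{proper} we have to achieve it without losing the bound on the growth.

\begin{proposition}
\label{growth}
Let $n\geq1$, and let $(X,d)$ have $\asdim\leq n$ and growth at most $V$. Then $d$ is coarsely equivalent to a metric $d'$ of type $(n,16)$ and of growth at most $R\mapsto V(R^2)$.
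\end{proposition}
\noindent{\bf Proof.} Choose inductively $0=a_0<a_1<\dots$ with non-decreasing differences and numbers $D_m\geq1$, $m\geq1$, such that $X$ has an $(n,a_m,D_m)$-cover and $a_{m+1}\geq 2D_m^2$. Let $\varphi$ be the gauge of $(a_m)$ and let $u(x)=\sqrt{|x|}$. For $x\neq y$ set
$$d'(x,y)=\max\{1,\ |u(x)-u(y)|,\ \varphi(d(x,y))\}.$$
Since $|u(x)-u(y)|\leq\sqrt{d(x,y)}$, this metric is coarsely equivalent to $d$. Since $d'(x,b)\geq u(x)$, it has the required growth.

Fix $m\geq1$ and restrict the $(n,a_m,D_m)$-cover to $O=\{u\geq D_m\}$. On each member $u$ varies by at most $1$, so with respect to $d'$ we get an $(n,m,m+1)$-cover of $O$ with families $\F_0,\dots,\F_n$. The rest of $X$ has $d$-diameter at most $2D_m^2\leq a_{m+1}$. It is covered by the sets
$$T_l=\{x: D_m-(l+1)m\leq u(x)<D_m-lm\},\qquad l\geq0,$$
which therefore have $d'$-diameter at most $m+1$. With respect to $d'$, the set $T_l$ is at distance at least $m$ from $T_{l'}$ when $|l-l'|\geq2$, and from $O$ when $l\geq1$.

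Add $T_l$ to $\F_0$ for even $l$ and to $\F_1$ for odd $l$. Then unite $T_0$ with the members of $\F_0$ lying at distance less than $m$ from it. The result is an $(n,m,5m+3)$-cover of $(X,d')$. As $d'\geq1$ on distinct points, $(X,d')$ is of type $(n,16)$. $\black$
\medskip

\noindent{\bf Proof of Theorem \ref{proper}.} We first show that for every $V$ there is a proper space of $\dimAN\leq n$ into which every space $X$ of $\asdim\leq n$ and of growth at most $V$ coarsely embeds.

Equip $X$ with the metric of Proposition \ref{growth}, now denoted by $d$, and list its points $x_1,x_2,\dots$ in the order of non-decreasing distance from $b$. Then $m\leq V(|x_m|^2)$. As in Aharoni's embedding \cite{aharoni}, map $X$ to $c_0$ by cut-off distance functions:
$$f(x)=(|x|,\phi_1(x),\phi_2(x),\dots),\qquad \phi_m(x)=(|x_m|/2-d(x,x_m))_+,$$
where $\phi_m=0$ if $X$ has fewer than $m$ points. If $\phi_m(x)>0$ then $|x_m|<2|x|$. Hence $f$ takes values in the closure $Y_V$ of
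$$\{(y_0,y_1,\dots)\in c_0 : y_m=0 \text{ for all } m>V(4y_0^2)\}.$$
Every bounded subset of $Y_V$ lies in a finite-dimensional subspace, so $Y_V$ is proper. The map $f$ is $1$-Lipschitz and $f(b)=0$. If $x=x_m$ and $|x'|\leq|x|$, then
$$\phi_m(x)-\phi_m(x')=\min\{|x|/2,d(x,x')\}\geq d(x,x')/4,$$
so $f$ is a bi-Lipschitz embedding. Proposition \ref{wedge}, applied to representatives of all such $X$, gives the required space.

(i) Fix $b\in Y$. A non-empty subspace of $Y$ is coarsely equivalent to the union of $\{b\}$ and a maximal $1$-separated subset of the subspace. Since $Y$ is proper, the growth of all these unions is bounded by one function $V$.

(ii) Let the balls of radius $k$ in $X$ have at most $N_k$ points. Take increasing integers $e_k\geq k$ with $\sum_{k\geq1} N_k2^{-e_k}\leq1/2$. Assign the cost $e_{\lceil d(x,y)\rceil}$ to a step from $x$ to $y\neq x$, and let $d_1$ be the resulting chain metric. Then $d\leq d_1\leq e_{\lceil d\rceil}$ on distinct points, so $d_1$ is coarsely equivalent to $d$. Summing over all chains that start at $b$ we get
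$$\sum_x2^{-d_1(b,x)}\leq\sum_{m\geq0}2^{-m}=2.$$
So $(X,d_1)$ has growth at most $V(R)=2^{R+1}$. The proper space constructed for this $V$ contains a coarse copy of $\Z^n$, and hence has $\asdim=n$. $\black$

\section{Non-existence of universal spaces}

The space $X$ in Theorem \ref{nonuniversal} will be a weighted graph of bounded treewidth. We use the following result of Liu \cite{liu} and, independently, Distel \cite{distel}: \emph{for every $k$ there is $c(k)$ such that the path metric of every finite connected graph with positive edge lengths and of treewidth at most $k$ is of type $(1,c(k))$.}

Fix $n$, $c$ and $L\geq1$. Put $N=n+1$ and let $\|\cdot\|$ be the Euclidean norm of $\R^N$.

\begin{definition}
A \textbf{configuration} is a finite, possibly empty, set $P\subset\R^N$ with a metric $\rho$ of type $(n,c)$ such that $\|p-q\|\leq\rho(p,q)\leq L\|p-q\|$. A non-empty collection $\Sy$ of configurations is a \textbf{$k$-system} if it is closed under passing to subsets and has the following extension property: if $(P,\rho)\in\Sy$ has fewer than $k$ points and $p\in\R^N$, then $\rho$ extends to a configuration on $P\cup\{p\}$ belonging to $\Sy$.
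\end{definition}

For a $k$-system $\Sy$ with $k\geq3$ let $\Phi_\Sy(v)$ be the supremum of $\rho(p,p+tv)/t$ over all $t>0$ and all configurations of $\Sy$ containing a pair $p$, $p+tv$. This function is symmetric and positively homogeneous, and $\|v\|\leq\Phi_\Sy(v)\leq L\|v\|$. Adding the point $p+tv$ to a configuration on $\{p,p+t(v+v')\}$ shows that it is subadditive. So $\Phi_\Sy$ is a norm, and $\rho(p,q)\leq\Phi_\Sy(p-q)$ throughout $\Sy$.

We say that a linear functional $\ell$ \textbf{supports} $\Sy$ if $\rho(p,q)\geq|\ell(p-q)|$ throughout $\Sy$. The next proposition adapts the classical idea that a maximal directional derivative forces differentiability, see \cite{fitzpatrick}.

\begin{proposition}
\label{blowup}
Let $\Sy$ be a $k$-system, $k\geq3$, and let $\Phi=\Phi_\Sy$ be differentiable at $v\neq0$ with differential $\ell$. Then there is a $(k-2)$-system $\Sy'$ which is supported by $\ell$ and by every functional supporting $\Sy$, and in which $\rho(p,q)\leq\Phi(p-q)$.
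\end{proposition}
\noindent{\bf Proof.} For every $j\in\N$ choose points $x_j$ and $y_j=x_j+2s_jv$, $s_j>0$, and a configuration of $\Sy$ on $\{x_j,y_j\}$ in which their distance is at least $2s_j(\Phi(v)-j^{-2})$. Put $t_j=s_j/j$ and $\theta_j(p)=x_j+s_jv+t_jp$.

Let $\Sy_j$ consist of the configurations $(P,\rho)$ for which $\Sy$ contains a configuration $\tilde\rho$ on $\theta_j(P)\cup\{x_j,y_j\}$ that extends the chosen one and satisfies $\tilde\rho(\theta_j(p),\theta_j(q))=t_j\rho(p,q)$. Clearly $\Sy_j$ is a $(k-2)$-system.

Let $\Sy'$ consist of all $(P,\rho)$ such that $\rho$ is the limit, along some subsequence of indices $j$, of metrics $\rho_j$ with $(P,\rho_j)\in\Sy_j$. By Proposition \ref{compactness} these are configurations. To extend $\rho$ to a new point, extend every $\rho_j$ and pass to a convergent subsequence. So $\Sy'$ is a $(k-2)$-system. The upper bound by $\Phi$ and the lower bounds by the functionals supporting $\Sy$ are preserved under translation, rescaling and limits.

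It remains to check that $\ell$ supports $\Sy'$. For $p,q\in P$ the triangle inequality for the points $x_j,\theta_j(p),\theta_j(q),y_j$ gives
$$2s_j(\Phi(v)-j^{-2})\leq s_j\Phi(v+p/j)+t_j\rho_j(p,q)+s_j\Phi(v-q/j).$$
Dividing by $t_j$ we obtain
$$\rho_j(p,q)\geq j\big(\Phi(v)-\Phi(v+p/j)\big)+j\big(\Phi(v)-\Phi(v-q/j)\big)-2/j.$$
The right-hand side tends to $\ell(q-p)$. Interchanging $p$ and $q$ completes the proof. $\black$

\begin{proposition}
\label{no-system}
There is $k\geq3$, depending only on $n$ and $c$, such that no $k$-system exists for any $L$.
\end{proposition}
\noindent{\bf Proof.} The lower triangular $N\times N$ matrices with unit diagonal and entries in $[-1,1]$ form a compact set of invertible matrices. Hence there are $\varepsilon,\kappa>0$, depending only on $N$, with the following property. If $A$ has unit diagonal, entries in $[-1,1]$ below it and entries in $[-\varepsilon,\varepsilon]$ above it, then $\|Aa\|_\infty\geq\kappa\|a\|_\infty$ for all $a$. Take an integer $m>c(N+1)/\kappa$ and put $k=(m+1)^N+2N$.

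Suppose that $\Sy_1$ is a $k$-system. For $i=1,\dots,N$ we construct $\Sy_{i+1}$ from $\Sy_i$ as follows. Let $\Phi_i=\Phi_{\Sy_i}$. The functionals $\ell_1,\dots,\ell_{i-1}$ constructed so far have a non-trivial common kernel, and a norm is differentiable at a dense set of points of its unit sphere. So there is a point $v_i$ of differentiability of $\Phi_i$ with $\Phi_i(v_i)=1$ and $|\ell_j(v_i)|\leq\varepsilon$ for $j<i$. Let $\ell_i$ be the differential at $v_i$, so that $\ell_i(v_i)=1$ and $|\ell_i|\leq\Phi_i$. Let $\Sy_{i+1}$ be given by Proposition \ref{blowup}.

We have $\Phi_1\geq\dots\geq\Phi_N$, and hence $|\ell_j(v_i)|\leq\Phi_j(v_i)\leq1$ for $j>i$. Thus the matrix $A=(\ell_j(v_i))$, with rows indexed by $j$, is as above. In particular the vectors $v_i$ are independent.

Put $p_a=\sum a_iv_i$ for $a\in\{0,\dots,m\}^N$. Since $\Sy_{N+1}$ is an $(m+1)^N$-system, it contains a configuration $\rho$ on the set of all the points $p_a$. This system is supported by all $\ell_j$, and its metrics are bounded above by $\Phi_N$, where $\Phi_N(v_i)\leq1$. Therefore
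$$\kappa\|a-a'\|_\infty\leq\rho(p_a,p_{a'})\leq N\|a-a'\|_\infty.$$
Proposition \ref{hex} with $r=N+1$ gives $\kappa m\leq c(N+1)$, a contradiction. $\black$
\medskip

\noindent{\bf Proof of Theorem \ref{nonuniversal}.} Replacing $U$ by a maximal $r_0$-separated subset for a large $r_0$, we may assume that $U$ is of type $(n,c)$ for some $n$ and $c$. Let $k$ be given by Proposition \ref{no-system}.

We build a graph $G$ whose vertices $x$ have positions $\pi(x)\in\R^N$. Start with one vertex. At each of countably many stages, for every non-empty clique $C$ with fewer than $k$ vertices and every $p\in\R^N\setminus\pi(C)$, add a new vertex at position $p$ joined exactly to the vertices of $C$. Give an edge $xy$ the length $\|\pi(x)-\pi(y)\|$. The graph $G$ is connected.

Let $H$ be a finite connected induced subgraph of $G$, with its own path metric $d_H$. Then $d_H(x,y)=\|\pi(x)-\pi(y)\|$ for every edge $xy$ of $H$. If the vertices of $H$ are ordered by stages, the earlier neighbors of each vertex form a clique with fewer than $k$ vertices. So $H$ has treewidth less than $k$.

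We claim that for every $L$ some such graph $H_L$ does not embed into $U$ with distortion at most $L$. Otherwise every $H$ carries a metric $\rho_H$ of type $(n,c)$ with $d_H\leq\rho_H\leq Ld_H$. The graphs $H$ form a directed set exhausting $G$. By Tychonoff's theorem there is a function $\rho$ on the edges of $G$ which on each clique is a limit of metrics $\rho_H$. By Proposition \ref{compactness}, $\rho$ turns $\pi(C)$ into a configuration for every clique $C$. By the construction of $G$ these configurations form a $k$-system, which is impossible.

For $L\in\N$ rescale $H_L$ so that all its non-zero distances are at least $L$, and join $H_L$ to $H_{L+1}$ by one edge of length $L$. Let $X$ be the vertex set of the resulting graph with the path metric. Balls in $X$ are finite and each $H_L$ lies in $X$ isometrically. Finite subgraphs have treewidth less than $k$, so $\dimAN X\leq1$ by the result of Liu and Distel and Proposition \ref{compactness}. A quasi-isometric embedding of $X$ into $U$ with multiplicative constant $K$ would have distortion at most $4K^2$ on $H_L$ for all large $L$. This contradicts the choice of $H_L$. $\black$
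\medskip

We add a simple observation showing that Theorem \ref{proper}(ii) cannot be improved. For products of bounded degree trees in the role of $U$, this phenomenon was found by Le Coz \cite{lecoz}.

\begin{proposition}
\label{no-bg}
For every space $U$ of bounded geometry and of finite asymptotic dimension there is a graph of bounded degree and of $\asdim\leq1$ which does not coarsely embed into $U$.
\end{proposition}
\noindent{\bf Proof.} Let $\asdim U\leq n$. We may assume that for each $m$ the space $U$ has an $(n,m^2,D_m)$-cover whose members have at most $N_m$ points. Let $G_m$ be the adjacency graph of $\{0,\dots,mN_m\}^{n+1}$ with each edge subdivided into $m$ edges. Join a grid vertex of $G_m$ to a grid vertex of $G_{m+1}$ by a path of length $m$. The resulting graph $X$ has bounded degree.

Given $r$, all but finitely many vertices of degree other than $2$ are at distance more than $10r$ from each other. One family formed by a large finite ball and the $r$-balls around the remaining such vertices, together with alternating segments on the connecting paths, shows that $\asdim X\leq1$.

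A coarse embedding of the vertex set of $X$ into $U$ is $L$-Lipschitz and at most $L$-to-one for some $L$. For $m>L$, Proposition \ref{hex} gives more than $mN_m$ vertices mapped into a set of at most $N_m$ points, a contradiction. $\black$

\section{Factorization Theorem}

Fix a base point $b\in X$. We will encode covers and partitions of unity by maps to $\ell_1$-spaces, and then merge the coordinates of these maps so that few of them remain.

\begin{definition}
A \textbf{chart of size $R>0$} consists of a set $I$ with a distinguished element $*$, a $1$-Lipschitz map $\psi=(\psi_i): X\lo\ell_1(I)$, and points $x_i\in X$ for $i\neq*$, such that

$(\dagger1)$ $\psi_i\geq0$ and $\|\psi(x)\|\leq R/2$ for all $i$ and $x$;

$(\dagger2)$ on $\B(b,R)$ the function $\psi_*$ is constant and the other $\psi_i$ vanish;

$(\dagger3)$ if $i\neq *$ and $\psi_i(x)>0$, then $|x_i|\leq|x|+R$.
\end{definition}

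For a function $\lambda: I\lo\Lambda$ define $\lambda\psi: X\lo\ell_1(\Lambda)$ by $(\lambda\psi)_a=\sum_{\lambda(i)=a}\psi_i$. This map is again $1$-Lipschitz, with values of norm at most $R/2$.

\begin{proposition}
\label{key}
Let $f: X\lo Y$ be $1$-Lipschitz. Let $\psi^k: X\lo\ell_1(I_k)$, $k\in K$, be charts of sizes $R_k$ with points $x^k_i$, and suppose that each compact interval in $(0,\infty)$ contains $R_k$ for only finitely many $k$. Let $\Lambda$ be a set of cardinality $\tau=\max\{\w Y,\aleph_0\}$ with a distinguished element $*$. Then there are $1$-Lipschitz maps $g: X\lo Z$ and $h: Z\lo Y$ with $f=h\circ g$, and functions $\lambda_k: I_k\lo\Lambda$ with $\lambda_k^{-1}(*)=\{*\}$, such that

(i) $g(X)$ is dense in $Z$, $\w Z\leq\tau$, and $Z$ is proper if $Y$ is proper;

(ii) $\|\lambda_k\psi^k(x)-\lambda_k\psi^k(x')\|\leq d(g(x),g(x'))$ for all $k$, $x$ and $x'$;

(iii) if $\lambda_k(i)=\lambda_k(i')\neq*$, then $d(g(x^k_i),g(x^k_{i'}))\leq3R_k$.
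\end{proposition}
\noindent{\bf Proof.} The set $K$ is countable. Let $E$ be the $c_0$-sum of copies of $\ell_1(\Lambda)$ indexed by $K$, and let $M=Y\times\R\times E$ with the maximum metric. Then $\w M\leq\tau$. By paracompactness, for each $k$ the space $M$ has a locally finite partition into sets of diameter at most $R_k$. This partition has at most $\tau$ members, so it is the family of fibers of a function $p_k: M\lo\Lambda\setminus\{*\}$.

Once the functions $\lambda_k$ are defined we will put
$$u_k(x)=\lambda_k\psi^k(x)-\lambda_k\psi^k(b),\qquad g(x)=\big(f(x),\,|x|,\,(u_k(x))_{k\in K}\big).$$
By $(\dagger1)$ and $(\dagger2)$, the image of $u_k$ has diameter at most $R_k$, and $u_k(x)=0$ when $|x|\leq R_k$. So $\|u_k(x)\|\geq\varepsilon>0$ implies $\varepsilon\leq R_k<|x|$, and hence $g(x)\in M$. Let $g_k(x)$ be obtained from $g(x)$ by replacing with $0$ all the coordinates $u_j(x)$ with $R_j<3R_k$.

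\begin{claim}
\label{labels}
The functions $\lambda_k$ can be defined so that $\lambda_k(*)=*$ and
$$\lambda_k(i)=p_k(g_k(x^k_i))\quad\text{for all } i\neq*.$$
If $Y$ is proper, then for all $k$ and all integers $T\geq0$ the set
$$\Lambda(k,T)=\{\lambda_k(i): i\neq*,\ |x_i^k|<TR_k\}$$
is finite.
\end{claim}

We postpone the proof of the claim and finish the proof of the proposition. Let $Z$ be the closure of $g(X)$ in $M$, and let $h$ be the projection to $Y$. Clearly $g$ and $h$ are $1$-Lipschitz, $f=h\circ g$, $\w Z\leq\tau$, and (ii) holds.

If $\lambda_k(i)=\lambda_k(i')\neq*$, then $g_k(x^k_i)$ and $g_k(x^k_{i'})$ lie in one fiber of $p_k$, and so are at distance at most $R_k$. Each coordinate $u_j$ omitted from $g_k$ varies by at most $R_j<3R_k$. This proves (iii).

Let $Y$ be proper and $R>0$. By $(\dagger3)$, the vectors $u_k(x)$ with $|x|\leq R$ are supported in $\{*\}\cup\Lambda(k,T)$ for any $T>R/R_k+1$. By the claim this set is finite, so $u_k(\B(b,R))$ is totally bounded. For each $\varepsilon>0$ all but finitely many $u_k$ have norm less than $\varepsilon$ on $\B(b,R)$. The set $f(\B(b,R))$ is totally bounded as well. Hence $g(\B(b,R))$ is totally bounded. Since $|x|$ is a coordinate of $g(x)$, every bounded subset of $g(X)$ lies in such a set. As $M$ is complete, $Z$ is proper. $\black$
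\medskip

\noindent{\bf Proof of Claim \ref{labels}.} Put $\lambda_k(*)=*$ for all $k$, and define the rank of a pair $(k,i)$ with $i\neq*$ to be $t(k,i)=|x^k_i|/R_k$. By $(\dagger2)$, the point $g_k(x^k_i)$ depends only on the values $\lambda_j(i')$, $i'\neq*$, for which
$$3R_k\leq R_j<|x^k_i|\quad\text{and}\quad\psi^j_{i'}(x^k_i)>0.$$
If there is such a pair $(j,i')$, then $t(k,i)>3$, and $(\dagger3)$ gives
$$t(j,i')\leq\frac{|x^k_i|+R_j}{R_j}\leq\frac{t(k,i)}3+1<t(k,i)-1.$$
So the formula in the claim defines all the values $\lambda_k(i)$ by induction on the integer part of the rank.

Let $Y$ be proper. We prove that $\Lambda(k,T)$ is finite by induction on $T$, simultaneously for all $k$. For $T=0$ it is empty. Let $T\geq1$ and consider the points $g_k(x_i^k)$ with $t(k,i)<T$. Their coordinates in $Y\times\R$ form a bounded set. Their other non-zero coordinates correspond to the finitely many $j$ with $3R_k\leq R_j<TR_k$. By the above inequality the $j$-th coordinate is supported in the finite set $\{*\}\cup\Lambda(j,T-1)$, and its norm is at most $R_j$. So these points lie in a compact subset of $M$, and this subset meets only finitely many fibers of $p_k$. $\black$

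\begin{proposition}
\label{family}
Let $\F$ be an $s$-disjoint $D$-bounded family of subsets of $X$, and let $R\geq s$. Then there is a chart of size $R$ with the following property. Whenever it is one of the charts in Proposition \ref{key}, the closure of $g(\bigcup\F)$ in $Z$ is covered by an $s$-disjoint $(2D+4R)$-bounded family.
\end{proposition}
\noindent{\bf Proof.} Let $F_*$ be the union of $\B(b,R)$ and the members of $\F$ lying at distance less than $2R$ from $b$. Let $F_i$, $i\in I\setminus\{*\}$, be the other non-empty members. The family $\{F_i\}_{i\in I}$ is $s$-disjoint. Let $\psi$ be its map from Proposition \ref{star}, and for $i\neq *$ choose $x_i\in F_i$ with $|x_i|\leq d(b,F_i)+R/2$. Conditions $(\dagger1)$ and $(\dagger2)$ are clear. If $\psi_i(x)>0$ then $d(b,F_i)<|x|+s/2$, which gives $(\dagger3)$.

Let $\lambda$ be the function which Proposition \ref{key} assigns to this chart. For $a\in\Lambda$ let $G_a$ be the closure of the union of the sets $g(F_i)$ with $\lambda(i)=a$. On $F_i$ the map $\lambda\psi$ equals $s/2$ times the basis vector indexed by $\lambda(i)$. So, by (ii) of Proposition \ref{key}, the family $\{G_a\}$ is $s$-disjoint. In particular its union is closed, and it contains $g(\bigcup\F)$. By (iii), the diameter of $G_a$ is at most $2D+3R$ for $a\neq*$. The diameter of $G_*$ is at most $2D+4R$ because $F_*\subset\B(b,2R+D)$. $\black$
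\medskip

\noindent{\bf Proof of Theorem \ref{lipschitz}.} Put $t_m=(5/4)^m$ for $m\in\Z$. For each $m$ and each integer $a$ with $0\leq a\leq\lceil D^n_X(t_{m+1})/t_m\rceil$, consider the numbers $r\in[t_m,t_{m+1}]$ such that $D^n_X(r)\leq at_m$. If there are any, then by Proposition \ref{compactness} there is a largest one, $s(m,a)$, and $X$ has an $(n,s(m,a),at_m)$-cover. For each of the $n+1$ families of this cover take the chart of size $t_{m+1}$ given by Proposition \ref{family}. There are finitely many charts for each $m$, so Proposition \ref{key} applies and produces $Z$, $g$ and $h$.

Given $r>0$, take $m$ with $r\in[t_m,t_{m+1}]$ and put $a=\lceil D^n_X(r)/t_m\rceil$. Then $r\leq s(m,a)$. Since $g(X)$ is dense in $Z$, Proposition \ref{family} shows that
$$D^n_Z(r)\leq2at_m+4t_{m+1}\leq2D^n_X(r)+7t_m\leq2D^n_X(r)+7r.$$

It remains to show that the coefficient $2$ is optimal. Let $Q=[0,2]^n$ and $Y=c_0\times Q$, both with the maximum metric. For $\xi\in\{-1,1\}^{\N}$ let
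$$X_\xi=\{y\in c_0: 0\leq\xi_iy_i\leq1\text{ for all }i\}\times Q.$$
Let $X$ be the disjoint union of the spaces $X_\xi$, with distance $2$ between points of different summands. Let $f: X\lo Y$ be the inclusion on each summand. Then $X$ is bounded, $Y$ is separable and $f$ is $1$-Lipschitz. The first factor of $X_\xi$ has diameter $1$, so $D^n_X(r)\leq1$ for all small $r$. We show that $D^n_Z(r)\geq2$ for all $r>0$ whenever $f$ factors through $1$-Lipschitz maps $g: X\lo Z$ and $h: Z\lo Y$ with $Z$ separable. Letting $r\to0$ then completes the proof.

Write $g_\xi$ for the restriction of $g$ to $X_\xi$. Take an even $m>4/r$ and let $\Gamma=\{0,2/m,\dots,2\}^n$. The space $Z^\Gamma$ is separable and there are uncountably many $\xi$. So there are $\xi\neq\xi'$ such that $d(g_\xi(0,p),g_{\xi'}(0,p))<r/2$ for all $p\in\Gamma$. We may assume that $\xi_i=1$ and $\xi'_i=-1$ for some $i$. Let $e_i$ be the $i$-th basis vector of $c_0$. For $t\in\{-1,-1+2/m,\dots,1\}$ and $p\in\Gamma$ put
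$$z(t,p)=\begin{cases}g_\xi(te_i,p)&\text{if }t\geq0,\\ g_{\xi'}(te_i,p)&\text{if }t<0.\end{cases}$$
The map $z$ sends adjacent points of this $(n+1)$-dimensional grid to points at distance less than $r$. Since $h(z(t,p))=(te_i,p)$, the images of opposite faces are at distance at least $2$. By Proposition \ref{hex}, $D^n_Z(r)\geq2$. $\black$
\medskip

\noindent{\bf Proof of Theorem \ref{coarse}.} Choose $0=a_0<a_1<\dots$ with non-decreasing differences such that $d(x,x')\leq m$ implies $d(f(x),f(x'))\leq a_m$. Let $\varphi$ be the gauge of this sequence and let $Y'=(Y,\varphi\circ d)$. Let $X'$ be $X$ with all non-zero distances increased by $1$. Then $f: X'\lo Y'$ is $1$-Lipschitz and $D^n_{X'}\leq D^n_X+1$. Moreover $\w Y'=\w Y$, and $Y'$ is proper if $Y$ is. We apply Proposition \ref{key} to this map and the following charts on $X'$.

(a) If $n$ is given, take the charts used in the proof of Theorem \ref{lipschitz}.

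(b) For every finite non-empty $\sigma\subset\N$ with $\sigma\notin\A(X)$, take uniformly bounded $i$-disjoint families, $i\in\sigma$, which together cover $X$. They remain $i$-disjoint and uniformly bounded in $X'$. For each of them take a chart from Proposition \ref{family}.

(c) If $X$ is exact, for every $m\in\N$ take a partition of unity $\phi$ with uniformly bounded supports which varies by at most $1/m$ on pairs of points at distance at most $2m$. It is $(1/m)$-Lipschitz on $X'$. Given $R\geq2m$, discard the zero functions and add up the functions whose supports meet $\B(b,R)$ into one function $\phi_*$. In each remaining support choose a point $x_i$ with $|x_i|$ exceeding the distance from $b$ to the support by at most $R$. Then $m\phi$ is a chart of size $R$, and the supports are still uniformly bounded.

There are countably many charts in (b) and (c), and each of them can be given an arbitrarily large size. We choose these sizes tending to infinity, so that Proposition \ref{key} applies. It gives maps $g$ and $h$ as required, and it gives (i). The charts (a) give (iv), as in the proof of Theorem \ref{lipschitz}. The charts (b) give $\A(Z)\subset\A(X)$ by Proposition \ref{family}, and this implies (ii).

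Finally consider a chart $m\phi$ from (c) and its function $\lambda$. By (ii) of Proposition \ref{key}, $\lambda\phi$ induces a $(1/m)$-Lipschitz map $g(X)\lo\ell_1(\Lambda)$, which extends to a $(1/m)$-Lipschitz partition of unity on $Z$. The support of its $a$-th function lies in the closure of the union of the sets $g(\{\phi_i>0\})$ with $\lambda(i)=a$. By (iii) of Proposition \ref{key} these unions are uniformly bounded. Hence $Z$ is exact. $\black$

\end{document}
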